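\documentclass[amsmath,amssymb,onecolumn,pra]{revtex4-2}

\usepackage{amsthm}
\usepackage{braket}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\U}{\mathrm{U}}

\begin{document}

\title{Optimal parallel measurement of higher-point scrambling with classical shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Higher-point out-of-time-ordered correlators (OTOCs) resolve features of scrambling that the four-point correlator misses, but their direct measurement calls for repeated time reversal. We give a classical shadow protocol that estimates the $4k$-point OTOC of a $d$-dimensional system to error $\epsilon\geq 1/d$ from $O(d^{2-1/k}\epsilon^{-1/k})$ forward evolutions, for any fixed $k$. It needs neither ancillas nor quantum memory. We prove a matching lower bound for every protocol that applies the evolution in parallel, even with entangled inputs and collective measurements. The optimal parallel cost of the eight-point OTOC is therefore $\Theta(d^{3/2})$, and the cost approaches that of unitary tomography as $k$ grows.
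\end{abstract}

\maketitle

\section{Introduction}

Chaotic many-body dynamics spreads initially local information over the whole system. This process is called scrambling, and its standard diagnostic is the four-point out-of-time-ordered correlator (OTOC) \cite{Shenker,Maldacena}. Correlators with more operator insertions probe finer randomness in the evolution \cite{Roberts}, and an eight-point OTOC has been measured on a superconducting processor \cite{Google}. Direct measurements alternate forward and backward evolution \cite{Swingle,Google,Chiew}. Their cost does not depend on the Hilbert space dimension $d$, but many platforms cannot run their dynamics backward.

Several methods use forward evolution only. Statistical correlations between random inputs give the four-point OTOC at a cost linear in $d$ \cite{Vermersch}. Garcia, Zhou and Jaffe \cite{GZJ} reached every $4k$-point OTOC by means of classical shadows \cite{HKP}. At constant error, their analysis gives $O(d^{5/2})$ evolutions for four points and $O(d^{7/2})$ for eight points. Shadows of unitary channels have since been optimized for linear properties \cite{Li,He} and applied to the four-point OTOC \cite{Li}. For $k\geq2$, the best forward-only bound known to us comes from reconstructing the whole unitary, which takes $\Theta(d^2/\epsilon)$ evolutions at error $\epsilon$ \cite{Haah}. Lower bounds are far from this. Cotler, Schuster and Mohseni \cite{Cotler} proved an $\Omega(d^{1/4})$ bound for an OTOC in ancilla-free adaptive experiments, and the bounds for amplitude estimation without inverses \cite{TangWright} are at most linear in $d$. Implementing the inverse takes $\Omega(d^2)$ evolutions \cite{CYZ}, but estimating one number could be much easier.

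We determine the cost of every higher-point OTOC for parallel protocols, in which the inputs to the evolution do not depend on its earlier outputs. For fixed $k$, large $d$, and any error $\epsilon$ between $1/d$ and a small constant, the optimal number of evolutions is
\begin{equation}\label{eq:main}
K=\Theta\big(d^{\,2-1/k}\,\epsilon^{-1/k}\big).
\end{equation}
The upper bound is attained by preparing a pure state, evolving it once and measuring it in a Haar random basis. Random Clifford bases suffice at an extra factor of $\log^2d$. The exponent of the eight-point OTOC thus falls to $3/2$, from $7/2$ in Ref.~\cite{GZJ} and $2$ for tomography. The lower bound allows ancillas, inputs entangled across all evolutions, and any joint measurement. To our knowledge it is the first superlinear lower bound for an OTOC.

The exponent in Eq.~\eqref{eq:main} also governs the R\'enyi entropy of order $2k$ of an unknown state \cite{Acharya}, and nearly quadratic bounds are known for the spectrum of a state \cite{FOW}. Those results concern copies of a fixed state. Here the experimenter chooses the input, and we control this freedom with a density bound for polynomials on the unitary group, which may be useful elsewhere. Our results have two limitations. The lower bound does not cover sequential protocols with feedback. Our random bases also require entangling gates, whereas Ref.~\cite{GZJ} uses single-qubit rotations.

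\subsection{Higher-point correlators}

Take $N$ qubits, $d=2^N$, and an unknown evolution $U=e^{-iHt}$. No structure is assumed for $H$. Let $W$ and $V$ be traceless Hermitian unitaries, such as Pauli operators, and write $W(t)=U^\dagger WU$. The $4k$-point OTOC at infinite temperature is \cite{GZJ}
\begin{equation}\label{eq:C}
C_{4k}=\frac1d\tr\{(W(t)V)^{2k}\}=\frac1d\tr\{(WV_U)^{2k}\},\qquad V_U\equiv UVU^\dagger .
\end{equation}

A \emph{parallel protocol} with $K$ evolutions prepares any $U$-independent state of $K$ copies of the system and an ancilla. It applies $U$ once to each copy and then performs any measurement. This includes experiments that run the evolutions one at a time and choose the measurements adaptively, provided the inputs are fixed in advance. All protocols of Refs.~\cite{Vermersch,GZJ} are parallel. A protocol \emph{estimates $C_{4k}$ to error $\epsilon$} if, for every $U$, its output is within $\epsilon$ of $C_{4k}$ with probability at least $2/3$. We write $\|\cdot\|_p$ for Schatten norms. Constants in $O(\cdot)$ are absolute unless $k$ is said to be fixed.

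Section~\ref{sec:protocols} describes the protocols and Sec.~\ref{sec:error} bounds their statistical error. Section~\ref{sec:lower} proves the lower bound, and Sec.~\ref{sec:conclusion} lists open problems. The appendixes contain the group-theoretic background and the remaining proofs.

\section{Classical shadow protocols}\label{sec:protocols}

The mixed state protocol of Ref.~\cite{GZJ} evolves the state $(I+V)/d$. We replace this state by a random pure state with the same average, and reuse each pure state about $d$ times. That is enough to learn one output vector roughly. Far fewer than $d$ such vectors determine the correlator.

\subsection{Shadow tomography}

Draw $G$ from the $N$-qubit Clifford group or from the Haar measure. Apply it to a state $\rho$ and measure in the computational basis, with outcome $b$. The snapshot $(d+1)G^\dagger\ket b\!\bra bG-I$ has mean $\rho$. We call the average $\bar\rho$ of $s$ independent snapshots a \emph{batch} of size $s$.

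\begin{fact}\label{fact:var}
(Ref.~\cite{HKP}). For either ensemble, any state $\rho$ and any matrix $A$, a batch of size $s$ obeys
\begin{equation}
\E\,|\tr\{A(\bar\rho-\rho)\}|^2\leq \frac3s\|A\|_2^2 .
\end{equation}
\end{fact}
The cited bound is for Hermitian $A$. The general case follows by adding the bounds for the Hermitian and anti-Hermitian parts.

\begin{fact}\label{fact:op}
(Ref.~\cite{Guta}). There is an absolute integer $c_0$ such that, for any state $\rho$, a Haar batch of size $c_0d$ obeys $\|\bar\rho-\rho\|_\infty\leq1/4$ with probability at least $1-2e^{-d}$.
\end{fact}

\subsection{Repeated input protocol}

Let $\ket x$ be drawn from a state 2-design on the $+1$ eigenspace of $V$. For $V=Z_N$, take a random stabilizer state on the first $N-1$ qubits and $\ket0$ on the last. The output $\ket y=U\ket x$ satisfies
\begin{equation}\label{eq:meany}
\E\ket y\!\bra y=\frac{I+V_U}{d}\leq\frac2dI .
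\end{equation}
From many copies of the same $\rho=\ket y\!\bra y$ we build a matrix $X$ with conditional mean $d\rho-I$, so that $\E X=V_U$. We call $X$ an \emph{operator snapshot} and give two constructions below. With $m\geq2k$ independent operator snapshots, form the U-statistic \cite{Hoeffding}
\begin{equation}\label{eq:est}
\hat C_{4k}=\frac{(m-2k)!}{m!}\sum_{i_1,\ldots,i_{2k}\ \mathrm{distinct}}\frac1d\,\mathrm{Re}\,\tr\{WX_{i_1}WX_{i_2}\cdots WX_{i_{2k}}\}.
\end{equation}
Independence and Eq.~\eqref{eq:C} give $\E\hat C_{4k}=C_{4k}$. The steps are:
\begin{enumerate}
\item Draw a random input $\ket x$.
\item Prepare $\ket x$, evolve it with $U$, and record a snapshot in a fresh random basis.
\item Repeat step 2 with the same $\ket x$, and combine the records into an operator snapshot $X$.
\item Carry out steps 1--3 a total of $m$ times and evaluate Eq.~\eqref{eq:est}.
\end{enumerate}
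Reusing a random input is an idea found in Refs.~\cite{Vermersch,Li}. Equation~\eqref{eq:est} is the analog of the cycle estimator for moments of a covariance matrix \cite{LNW,Kong}.

\subsection{Clifford operator snapshots}

A single batch of size $O(d)$ is too noisy to serve as $X$. Since $\rho$ is pure, a product of independent batches also has mean $\rho$, and each factor damps the noise of the others. Products of two snapshots were used in this way in Ref.~\cite{Grier}. We take $N$ Clifford batches of size $6d$ and set
\begin{equation}\label{eq:Xcl}
X=d\,\bar\rho_1\bar\rho_2\cdots\bar\rho_N-I .
\end{equation}
This uses $6Nd$ evolutions.

\subsection{Haar operator snapshots}

With Haar random bases the logarithmic overhead can be removed. Take a batch of size $c_0d$ and let $\ket u$ be its top eigenvector, with ties broken uniformly at random. Its fidelity with the output is $F=|\langle u|y\rangle|^2$. Take a second batch $\bar\rho'$ of size $d$ and define
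\begin{equation}\label{eq:Xhaar}
\omega=\frac{1}{\max\{\bra u\bar\rho'\ket u,\,1/4\}},\qquad
\alpha=\E\left[\omega\,\frac{dF-1}{d-1}\right],\qquad
X=\frac\omega\alpha\big(d\ket u\!\bra u-I\big).
\end{equation}
The procedure is unitarily covariant, so $\alpha$ depends only on $d$ and not on the unknown state. The weight $\omega$ compensates for fluctuations of $F$. This uses $(c_0+1)d$ evolutions.

\section{Statistical error analysis}\label{sec:error}

The analysis rests on one property of an operator snapshot: its noise is bounded equally in every direction.

\begin{lemma}\label{lem:iso}
Both operator snapshots have mean $V_U$ and obey, for every matrix $A$,
\begin{equation}\label{eq:iso}
\E\,|\tr\{A(X-V_U)\}|^2\leq\sigma^2\|A\|_2^2 .
\end{equation}
For Eq.~\eqref{eq:Xcl} one may take $\sigma^2=7N+4$. For Eq.~\eqref{eq:Xhaar} one may take an absolute constant $\sigma^2\geq1$, provided $d$ exceeds an absolute constant.
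\end{lemma}
Appendix~\ref{app:iso} contains the proof.

\subsection{Variance of the $4k$-point OTOC}

Write $X_i=V_U+\Delta_i$ and expand the product in Eq.~\eqref{eq:est}. The term with no $\Delta$ is $C_{4k}$. Every other term is labeled by the set $S$ of positions that carry a $\Delta$. For $|S|=\ell$, it is the real part of
\begin{equation}
T_S=\frac{(m-\ell)!}{m!}\sum_{i_1,\ldots,i_\ell\ \mathrm{distinct}}\frac1d\tr\{\Delta_{i_1}B_1\cdots\Delta_{i_\ell}B_\ell\},
\end{equation}
where each $B_i$ is a product of factors $W$ and $V_U$, and hence unitary.

Applying Eq.~\eqref{eq:iso} to each matrix element of $\Delta A$ gives $\E\|\Delta A\|_2^2\leq\sigma^2d\|A\|_2^2$. We use Eq.~\eqref{eq:iso} for the first $\Delta$ and this bound for the other $\ell-1$:
\begin{equation}
\E\,|\tr\{\Delta_1B_1\cdots\Delta_\ell B_\ell\}|^2\leq\sigma^2(\sigma^2d)^{\ell-1}\|I\|_2^2=(\sigma^2d)^\ell .
\end{equation}
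Two summands of $T_S$ with different index sets are uncorrelated. Each summand shares its index set with $\ell!$ summands, and for these we use the Cauchy--Schwarz inequality. Since $\binom m\ell\geq(m/2k)^\ell$,
\begin{equation}
\E|T_S|^2\leq\frac{(\sigma^2d)^\ell}{d^2\binom m\ell}\leq\frac1{d^2}\left(\frac{2k\sigma^2d}{m}\right)^{\ell}.
\end{equation}
The triangle inequality over all nonempty $S$ now yields
\begin{equation}\label{eq:var}
\sqrt{\Var(\hat C_{4k})}\leq\frac1d\left[\left(1+\sqrt{2k\sigma^2d/m}\right)^{2k}-1\right].
\end{equation}

\begin{prop}\label{prop:upper}
Let $k\geq1$ and $1/d\leq\epsilon\leq1$. With Haar operator snapshots, the repeated input protocol estimates $C_{4k}$ to error $\epsilon$ from
\begin{equation}
K=O\big(k^3\,d^{\,2-1/k}\epsilon^{-1/k}\big)
\end{equation}
evolutions, once $d$ exceeds an absolute constant. With Clifford operator snapshots, $O(N^2k^3d^{\,2-1/k}\epsilon^{-1/k})$ evolutions suffice for every $d$.
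\end{prop}
\begin{proof}
Put $\beta=\epsilon d/2\geq1/2$. Then
\begin{equation}
(1+\beta)^{1/2k}-1\geq\beta^{1/2k}\big[1-(2/3)^{1/2k}\big]\geq\frac{\beta^{1/2k}}{6k}.
\end{equation}
Choose $m=\lceil144k^3\sigma^2d^{\,1-1/k}\epsilon^{-1/k}\rceil$, which is at least $2k$. This makes $\sqrt{2k\sigma^2d/m}\leq\beta^{1/2k}/6k$, so Eq.~\eqref{eq:var} is at most $\epsilon/2$. By Chebyshev's inequality, the error exceeds $\epsilon$ with probability at most $1/4$. Multiplying $m$ by the cost of one operator snapshot gives $K$.
\end{proof}

\begin{remark}
The data do not depend on $W$. By taking medians over $O(\log(M/\delta))$ repetitions, one obtains $M$ correlators with different $W$ and orders up to $4k$, with total failure probability $\delta$.
\end{remark}

\begin{remark}
For $C_4$, Proposition~\ref{prop:upper} gives $O(d/\epsilon)$, against $O(d^2/\epsilon^2+d^{5/2}/\epsilon)$ in Ref.~\cite{GZJ}. For $C_8$ it gives $O(d^{3/2}/\sqrt\epsilon)$, against the leading term $O(d^{7/2}/\sqrt\epsilon)$ found there. For every fixed $k$ it improves on the $O(d^2/\epsilon)$ cost of unitary tomography \cite{Haah} in both parameters. These figures count evolutions. The classical processing takes time polynomial in $d$ for fixed $k$.
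\end{remark}

\section{Lower bound for parallel protocols}\label{sec:lower}

We now show that no parallel protocol does better.

\begin{prop}\label{prop:lower}
There are absolute constants $c,\epsilon_0,n_0>0$ with the following property. Let $W$ and $V$ be any traceless Hermitian unitaries, let $d\geq n_0k$, and let $1/d\leq\epsilon\leq\epsilon_0$. Every parallel protocol that estimates $C_{4k}$ to error $\epsilon$ has
\begin{equation}\label{eq:lower}
K\geq\frac{c}{k^2}\,d^{\,2-1/k}\epsilon^{-1/k}-d .
\end{equation}
\end{prop}

For fixed $k\geq2$ the last term is negligible at large $d$. For $k=1$ it is absorbed by decreasing $\epsilon_0$. Together with Proposition~\ref{prop:upper}, this establishes Eq.~\eqref{eq:main}. For $k=N$ the bound is $\Omega(d^2/N^2)$, close to the cost of learning $U$ itself.

The proof has three parts. We encode the OTOC as the trace of an alternating product $w$ of $4k$ unitaries. We then show that a protocol is only weakly correlated with $w$ when these unitaries are Haar random. Finally, we connect two ensembles with different OTOCs by $O(\epsilon d)$ rank-one changes of $w$, each of which is hidden inside a Haar random block.

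\subsection{A cycle of unitaries}

Let $n=\lfloor d/4k\rfloor$. Split the Hilbert space into $4k$ sites of dimension $n$, arranged in a cycle, and a remainder of even dimension. Let $V_0$ exchange the sites $2i-1$ and $2i$, and let $W_0$ exchange the sites $2i$ and $2i+1$, modulo $4k$. On the remainder, let both equal the same traceless Hermitian unitary. Then $V$ and $W$ are unitarily equivalent to $V_0$ and $W_0$. Multiplying $U$ by fixed unitaries on both sides maps parallel protocols to parallel protocols, so we may assume $V=V_0$ and $W=W_0$.

Consider the block-diagonal evolution and its \emph{cycle product},
\begin{equation}\label{eq:cycle}
U=U_1\oplus\cdots\oplus U_{4k}\oplus I,\qquad w=U_1U_2^\dagger U_3U_4^\dagger\cdots U_{4k-1}U_{4k}^\dagger .
\end{equation}
The operator $WV_U$ maps site $2i$ to site $2i-2$ through $U_{2i-1}U_{2i}^\dagger$, and site $2i-1$ to site $2i+1$ through the inverse of this matrix. After $2k$ applications every site has gone once around the cycle. Even sites contribute $\tr\,w$ to the trace and odd sites contribute $\tr\,w^\dagger$, so
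\begin{equation}\label{eq:Cw}
C_{4k}=\frac{d-4kn}{d}+\frac{4k}{d}\,\mathrm{Re}\,\tr\,w .
\end{equation}
Traces of products of unitaries also serve as hard instances in communication complexity \cite{AGL}.

A \emph{random cycle with product $w$} is obtained by drawing $U_1,\ldots,U_{4k-1}$ independently from the Haar measure and solving Eq.~\eqref{eq:cycle} for $U_{4k}$.

\subsection{Correlation with a Haar random cycle}

We work here with blocks of a general dimension $r\geq4$. Let $\mathcal P_K$ be the space of polynomials of total degree at most $K$ in the entries of $(g,g')\in\U(r)\times\U(r)$, with no complex conjugates. Give it the Haar inner product and write $f=gg'^\dagger$. The next lemma says that a weight $|\kappa|^2$ with $\kappa\in\mathcal P_K$ can displace only about $K/r$ of the $r$ eigenvalues of $f$. It resembles the incompressibility bounds for Laughlin states \cite{LRY}, although the argument is different.

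\begin{lemma}\label{lem:incomp}
For all $\kappa,\kappa'\in\mathcal P_K$ and all integers $\ell\neq0$,
\begin{equation}
\big|\bra{\kappa'}\tr\{f^\ell\}\ket\kappa\big|\leq\frac{4K}{r}\|\kappa\|\,\|\kappa'\| .
\end{equation}
\end{lemma}
\begin{proof}
An operator's norm is at most twice its numerical radius. It is therefore enough to prove the bound $2K/r$ for $\kappa'=\kappa$ of unit norm.

Write $g=\Theta z\tau\Omega$ and $g'=\Theta\tau\Omega$. Here $\Theta$ and $\Omega$ are Haar random, $\tau$ is a uniformly random diagonal unitary, and $z=\mathrm{diag}(z_1,\ldots,z_r)$ has density proportional to $\prod_{a<b}|z_a-z_b|^2$. By Weyl's formula, $f=\Theta z\Theta^\dagger$ and $g'$ are independent and Haar random, as required. For fixed $\Theta$ and $\Omega$, the function $\kappa$ is a polynomial of degree at most $K$ in the variables $z_a\tau_a$ and $\tau_a$. Hence
\begin{equation}
\kappa=\sum_{q}\tau_1^{q_1}\cdots\tau_r^{q_r}\,\Phi_q(z),\qquad q_a\geq0,\qquad\sum_aq_a\leq K,
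\end{equation}
where $\Phi_q$ has degree at most $q_a$ in $z_a$. Averaging over $\tau$ removes the cross terms of $|\kappa|^2$. Under the weight $|\kappa|^2$, the law of $z$ is thus a mixture of densities $|\Psi|^2$ on the torus, where
\begin{equation}
\Psi(z)\propto\Phi_q(z)\prod_{a<b}(z_a-z_b)
\end{equation}
is normalized. It suffices to treat one such $\Psi$.

In the variable $z_a$, the function $\Psi$ lies in the space of polynomials of degree less than $r+q_a$. Fix a point $\zeta$ on the unit circle. Let $\Pi_a$ act on this variable as the projector onto the unit vector $(r+q_a)^{-1/2}\sum_{j<r+q_a}(\bar\zeta z_a)^j$. The function $\Pi_a\Psi$ depends only on the restriction of $\Psi$ to $z_a=\zeta$, and
\begin{equation}
\|\Pi_a\Psi\|^2=\frac{p_a(\zeta)}{r+q_a},
\end{equation}
where $p_a$ is the marginal density of $z_a$ relative to the uniform measure. For $a\neq b$, we have $\Pi_a\Pi_b\Psi=0$ because $\Psi$ vanishes at $z_a=z_b=\zeta$. The vectors $\Pi_a\Psi$ are therefore mutually orthogonal, and Bessel's inequality gives
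\begin{equation}
\sum_a\frac{p_a(\zeta)}{r+q_a}\leq1 .
\end{equation}
Now decompose
\begin{equation}
\sum_ap_a-r=\sum_a\frac{q_ap_a}{r+q_a}-r\left(1-\sum_a\frac{p_a}{r+q_a}\right).
\end{equation}
The right side is a difference of two nonnegative functions. Their integrals are equal, and the first is $\sum_aq_a/(r+q_a)\leq K/r$. Integrating against $\zeta^\ell$, whose uniform average vanishes, gives $|\E\sum_az_a^\ell|\leq2K/r$.
\end{proof}

Let $\chi_{ab}$ be the character of $\U(r)$ with highest weight $(a,0,\ldots,0,-b)$, and let $D_{ab}$ be its dimension. For instance, $\chi_{10}(f)=\tr\,f$. Lemma~\ref{lem:incomp} extends to these characters, as shown in Appendix~\ref{app:char}.

\begin{lemma}\label{lem:char}
For $(a,b)\neq(0,0)$ and $\kappa,\kappa'\in\mathcal P_K$,
\begin{equation}
\frac{\big|\bra{\kappa'}\chi_{ab}(f)\ket\kappa\big|}{D_{ab}}\leq\delta_{a+b}\|\kappa\|\,\|\kappa'\|,\qquad\delta_\ell\equiv\frac{6(K+\ell r)}{r^2}.
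\end{equation}
\end{lemma}

Take any parallel protocol with $K$ evolutions that either accepts or rejects. Let $p(u)$ be its acceptance probability on $u_1\oplus\cdots\oplus u_{4k}\oplus I$ with $u_i\in\U(r)$, and let $w(u)$ be the cycle product. The next lemma is the source of the exponent $k$. It is the only step that uses the parallel structure.

\begin{lemma}\label{lem:cycle}
If the $u_i$ are independent and Haar random, then for $(a,b)\neq(0,0)$,
\begin{equation}
\Big|\E\Big[p(u)\,\overline{\chi_{ab}(w(u))}\Big]\Big|\leq\delta_{a+b}^{\,k}.
\end{equation}
\end{lemma}
\begin{proof}
Purify the input, and let $\ket{\psi(u)}$ be the state before the measurement. Its amplitudes are polynomials of degree at most $K$ in the entries of $u$. Define a map $S$ into $L^2(\U(r)^{4k})$ by $(S\phi)(u)=\langle\psi(u)|\phi\rangle$. The operator $\Gamma=SS^\dagger$ is positive, has finite rank and unit trace, and has kernel $\langle\psi(u)|\psi(u')\rangle$.

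Let $J$ be multiplication by $\overline{\chi_{ab}(w(u))}$. The expectation in the lemma is $\tr\{MS^\dagger JS\}$, where $0\leq M\leq I$ is the accepting measurement operator. The polar decomposition of $S$ and H\"older's inequality give the standard $\chi^2$-type bound \cite{Temme}
\begin{equation}\label{eq:holder}
|\tr\{MS^\dagger JS\}|^2\leq\|\Gamma^{1/2}J\Gamma^{1/2}\|_1^2\leq\|\Gamma^{1/4}J\Gamma^{1/4}\|_2^2=\tr\{\Gamma^{1/2}J^\dagger\Gamma^{1/2}J\}.
\end{equation}

Because the evolutions act in parallel, $\langle\psi(u)|\psi(u')\rangle$ depends only on the products $u_i^\dagger u_i'$. Thus $\Gamma$ commutes with left translations, and so does $\Gamma^{1/2}$. The kernel of $\Gamma^{1/2}$ therefore has the form $\kappa(u^\dagger u')$. The operators $\Gamma^{1/2}$ and $S$ have the same range, which consists of complex conjugates of polynomials of degree at most $K$. Hence $\kappa$ is a polynomial of degree at most $K$, with $\|\kappa\|^2=\tr\,\Gamma=1$. Substituting $u_i'=u_ig_i$,
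\begin{equation}\label{eq:kernel}
\tr\{\Gamma^{1/2}J^\dagger\Gamma^{1/2}J\}=\int dg\,|\kappa(g)|^2\;\E_u\Big[\overline{\chi_{ab}(w(u))}\,\chi_{ab}(w(ug))\Big].
\end{equation}

Put $f_i=g_{2i-1}g_{2i}^\dagger$ and $H_i=u_1u_2^\dagger\cdots u_{2i-1}$ for $i=1,\ldots,2k$. Then
\begin{equation}
w(ug)=(H_1f_1H_1^\dagger)\cdots(H_{2k}f_{2k}H_{2k}^\dagger)\,w(u).
\end{equation}
The matrices $H_1,\ldots,H_{2k},w(u)$ are independent and Haar random. By Eq.~\eqref{eq:schur}, the inner expectation in Eq.~\eqref{eq:kernel} equals $\prod_{i=1}^{2k}\chi_{ab}(f_i)/D_{ab}$. Each factor involves its own pair $(g_{2i-1},g_{2i})$, and $\kappa\in\mathcal P_K^{\otimes2k}$. Equation~\eqref{eq:kernel} is thus the expectation value of a tensor product of $2k$ operators on $\mathcal P_K$. Each has norm at most $\delta_{a+b}$ by Lemma~\ref{lem:char}. Taking the square root finishes the proof.
\end{proof}

Let $P(w)$ be the average of $p$ over a random cycle with product $w$. The characters $\chi_{ab}$ are the only ones needed to describe a product that is Haar random up to a change in one direction. Summing over them gives the following lemma, proved in Appendix~\ref{app:step}.

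\begin{lemma}\label{lem:step}
Let $\ket o\in\mathbb C^r$ be a unit vector, and let $R\in\U(r)$ satisfy $|\bra oR\ket o|\leq1/10$. Draw $G$ from the Haar measure on the unitaries fixing $\ket o$, and draw $H$ independently from the Haar measure on $\U(r)$. Then
\begin{equation}
\big|\E\,P(HGRH^\dagger)-\E\,p\big|\leq8\,\delta_{4k}^{\,k}+2(K+1)e^{-r/80},
\end{equation}
where $\E\,p$ is the average over independent Haar random blocks.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:lower}}

Return to blocks of dimension $n$, and set $r=\lfloor n/2\rfloor+1\geq d/16k$. We may assume $K\leq r^2$, since otherwise Eq.~\eqref{eq:lower} holds for $c\leq1/256$. Throughout, $n_0$ is taken large enough.

\emph{Two ensembles.} Let $Q\subset\mathbb C^n$ be a uniformly random subspace of dimension $r-1$, with projector $\Pi_Q$. Let $G$ be Haar random on $Q$ and equal to the identity on $Q^\perp$. For a unit vector $v$ and a phase $z$, define $R(v,z)=I+(z-1)\ket v\!\bra v$. With independent uniform unit vectors $v_1,\ldots,v_L$, set
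\begin{equation}\label{eq:wpm}
w_\pm=i\,G\,R(v_1,z_\pm)\cdots R(v_L,z_\pm),\qquad z_\pm=-e^{\pm i/20}.
\end{equation}
This construction is motivated by the factorization of a Haar unitary into reflections \cite{BHNY}. The two ensembles of evolutions are the random cycles with products $w_+$ and $w_-$. We choose
\begin{equation}
L=\max\{L_0,\lceil800\,\epsilon d/k\rceil\}
\end{equation}
for a large absolute integer $L_0$. For $\epsilon_0=10^{-4}$ we have $L\leq n$. Also $L=O(\epsilon d)$, because $\epsilon d\geq1$.

\emph{Separation of the correlators.} Write $1+(z_\pm-1)/n=\varrho e^{\mp i\theta}$. Then $1-2/n\leq\varrho\leq1$ and $1/21n\leq\theta\leq1/n$. Given $Q$, the mean of $G$ is $I-\Pi_Q$, so
\begin{equation}
\E\,\mathrm{Re}\,\tr\,w_\pm=\pm\mu,\qquad\mu=(n-r+1)\varrho^L\sin(L\theta)\geq\frac n2\cdot\frac1{16}\cdot\frac{L}{42n}\geq\frac L{1400}.
\end{equation}
This mean does not depend on $Q$. Given $Q$ and the vectors $v_j$, the variance of $\tr\,w_\pm$ due to $G$ is at most $1$. Replacing one vector changes the conditional mean by at most $4$, so the Efron--Stein inequality bounds the remaining variance by $8L$. For large $L_0$, Chebyshev's inequality then gives $\pm\mathrm{Re}\,\tr\,w_\pm\geq\mu/2$ with probability at least $11/12$.

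By Eq.~\eqref{eq:Cw}, on these events $C_{4k}$ lies on opposite sides of $(d-4kn)/d$ for the two ensembles, at distance at least $2k\mu/d>\epsilon$. Let the protocol accept when its estimate exceeds $(d-4kn)/d$. It accepts the first ensemble with probability at least $11/18$ and the second with probability at most $7/18$. The gap is at least $2/9$.

\emph{One rank-one change.} Turn the phases in Eq.~\eqref{eq:wpm} from $z_+$ into $z_-$ one at a time. For any unitary $B_1$ we have $B_1R(v,z)=R(B_1v,z)B_1$, and $B_1v$ is again uniform. Two consecutive ensembles therefore have cycle products distributed as
\begin{equation}
w=G\,R(v,z_\pm)\,B,
\end{equation}
where $v$ is uniform and independent of $(Q,G)$, and $B$ is independent of $(Q,G,v)$ with the same law for both signs.

Let $Q'$ be the $r$-dimensional span of $Q$ and $v$. Let $\ket o\in Q'$ be a unit vector orthogonal to $Q$, and put $\lambda=|\langle o|v\rangle|^2$. Then $GR(v,z_\pm)=w'\oplus I$ with $w'\in\U(Q')$, and
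\begin{equation}
|\bra oR(v,z_\pm)\ket o|=|1+(z_\pm-1)\lambda|\leq|1-2\lambda|+\frac1{20}.
\end{equation}
The mean of $\lambda$ is within $1/2n$ of $1/2$. By concentration on the sphere \cite{Meckes}, the right side is at most $1/10$ except with probability $e^{-\Omega(n)}$. Given $Q'$ and $\lambda$, the law of $(Q,v)$ is invariant under $\U(Q')$, so the law of $w'$ is invariant under conjugation. It is therefore a mixture of the laws in Lemma~\ref{lem:step}, outside this exceptional event.

It remains to realize the large cycle through a small one. Let $(u_1,\ldots,u_{4k})$ be a random cycle on $Q'$ with product $w'$. Put $\tilde u_i=u_i\oplus I$ for $i<4k$, and $\tilde u_{4k}=B^\dagger(u_{4k}\oplus I)$. Draw $\Lambda_1,\ldots,\Lambda_{4k-1}$ independently from the Haar measure on $\U(n)$, set $\Lambda_0=\Lambda_{4k}=I$, and define
\begin{equation}
U_i=\Lambda_{i-1}\tilde u_i\Lambda_i^\dagger\quad(i\text{ odd}),\qquad U_i=\Lambda_i\tilde u_i\Lambda_{i-1}^\dagger\quad(i\text{ even}).
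\end{equation}
The matrices $\Lambda_i$ cancel in the cycle product, which equals $(w'\oplus I)B=w$. Each of $U_1,\ldots,U_{4k-1}$ contains a fresh Haar factor, so $(U_1,\ldots,U_{4k})$ is a random cycle with product $w$.

Now condition on $Q'$, $B$ and the $\Lambda_i$. The evolution $U$ is then $u_1\oplus\cdots\oplus u_{4k}\oplus I$ multiplied on both sides by fixed unitaries. The protocol becomes a parallel protocol for the small cycle, and it is the same protocol for both signs. By Lemma~\ref{lem:step}, both acceptance probabilities are close to the same number $\E\,p$. One change of phase thus alters the acceptance probability by at most $16\delta_{4k}^{\,k}+e^{-\Omega(n)}$, where we used $K\leq r^2$.

\emph{Summing the changes.} Adding the $L\leq n$ steps gives $2/9\leq16L\delta_{4k}^{\,k}+ne^{-\Omega(n)}$. The last term is below $1/9$ for large $n_0$. Hence
\begin{equation}
\frac{6(K+4kr)}{r^2}\geq(144L)^{-1/k}=\Omega\big((\epsilon d)^{-1/k}\big).
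\end{equation}
Since $r\geq d/16k$ and $4kr\leq d$, this is Eq.~\eqref{eq:lower}. \qed

\begin{remark}
The identity block in Lemma~\ref{lem:cycle} may have any size. Proposition~\ref{prop:lower} therefore also holds for parallel uses of the controlled evolution $U\oplus I$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

For parallel experiments without time reversal, the $4k$-point OTOC costs $\Theta(d^{2-1/k}\epsilon^{-1/k})$ evolutions at fixed $k$. Each increase in order is polynomially more expensive, yet every fixed order remains cheaper than tomography. The optimum is reached by single-copy measurements on repeated pure inputs. Entangled inputs, ancillas and collective measurements can improve it only by a factor depending on $k$. With time reversal, a Hadamard test needs $O(k/\epsilon^2)$ evolutions, so the gap between the two settings widens with the order.

Three questions remain. First, we do not know whether Eq.~\eqref{eq:lower} holds for sequential protocols. Feedback destroys the translation invariance used in Lemma~\ref{lem:cycle}, and a bound replacing that lemma would carry over through the rest of the proof. Second, it is open whether single-qubit rotations can attain the same exponent. By Eq.~\eqref{eq:var}, it would suffice to build an operator snapshot obeying Eq.~\eqref{eq:iso} from nearly $d$ such measurements, with $\sigma$ polynomial in $N$. Third, our hard evolutions are highly nonlocal. It would be useful to know how the cost falls for a local Hamiltonian before its light cone covers the system.

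\appendix

\section{Background on random matrix theory}\label{app:background}

We collect standard facts about $\U(r)$; see Refs.~\cite{Meckes,Folland}. Weyl's formula states that a Haar unitary has the form $\Theta z\Theta^\dagger$, where $\Theta$ is Haar random and the independent diagonal matrix $z$ has density proportional to $\prod_{a<b}|z_a-z_b|^2$. For an irreducible character $\chi$ of dimension $D$ and Haar random $H$, Schur orthogonality gives
\begin{equation}\label{eq:schur}
\E\big[\overline{\chi(H)}\,\chi(AH)\big]=\frac{\chi(A)}{D},\qquad\E\,\chi(HAH^\dagger B)=\frac{\chi(A)\chi(B)}{D}.
\end{equation}

Let $h_a(f)$ be the complete homogeneous symmetric polynomial of degree $a$ in the eigenvalues of $f$, with $h_{-1}=0$. Its maximum modulus is $D_a\equiv h_a(I)=\binom{r+a-1}{a}$. It obeys Newton's identity
\begin{equation}\label{eq:newton}
a\,h_a(f)=\sum_{\ell=1}^a\tr\{f^\ell\}\,h_{a-\ell}(f).
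\end{equation}

\begin{fact}\label{fact:zonal}
Fix a unit vector $\ket o\in\mathbb C^r$. An irreducible representation has a nonzero vector invariant under the stabilizer of $\ket o$ exactly when its highest weight is $(a,0,\ldots,0,-b)$ with $a,b\geq0$. This vector is unique up to scale. These representations are realized on the bihomogeneous harmonic polynomials on $\mathbb C^r$, with bidegree $(a,b)$ in a suitable convention, and
\begin{equation}\label{eq:chiab}
\chi_{ab}=h_a\bar h_b-h_{a-1}\bar h_{b-1},\qquad D_{ab}=\frac{r+a+b-1}{r-1}\binom{r+a-2}{a}\binom{r+b-2}{b}.
\end{equation}
The diagonal matrix element of $R\in\U(r)$ in the normalized invariant vector is a function $\varphi_{ab}(\zeta)$ of $\zeta=\bra oR\ket o$. It is the value of the invariant harmonic polynomial, normalized to one at $\ket o$, at any unit vector with component $\zeta$ along $\ket o$.
\end{fact}

For Haar random $R$, the variable $\zeta$ has the law $d\nu=\frac{r-1}{\pi}(1-|\zeta|^2)^{r-2}d^2\zeta$ on the unit disc. Schur orthogonality gives $\int|\varphi_{ab}|^2d\nu=1/D_{ab}$.

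\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:iso}}\label{app:iso}

\begin{proof}
We first record the effect of the random input. The state $\ket y$ forms a 2-design on a subspace of dimension $d/2$. Together with Eq.~\eqref{eq:meany}, this gives
\begin{equation}\label{eq:input}
\Var\big(d\bra yA\ket y\big)\leq\frac{d^2\|A\|_2^2}{\frac d2(\frac d2+1)}\leq4\|A\|_2^2,\qquad\E\|Ay\|^2,\ \E\|A^\dagger y\|^2\leq\frac2d\|A\|_2^2 .
\end{equation}
For a complex variable, $\Var$ denotes the mean squared modulus of the deviation from the mean.

\emph{Clifford snapshots.} Fix $y$, and write $\bar\rho_i=\rho+E_i$ and $Y_i=\bar\rho_1\cdots\bar\rho_i$, with $Y_0=I$. Independence gives $\E Y_N=\rho^N=\rho$, which proves that $X$ is unbiased. By Fact~\ref{fact:var},
\begin{equation}\label{eq:Ei}
\E|\tr\{AE_i\}|^2\leq\frac{\|A\|_2^2}{2d},\qquad\E[E_iME_i]\leq\frac{\tr M}{2d}\,I\quad\text{for }M\geq0 .
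\end{equation}
The second bound follows by diagonalizing $M$ and applying the first to rank-one matrices.

The matrix $M_i=\E\,Y_iY_i^\dagger$ is obtained by applying the positive map $M\mapsto\rho M\rho+\E[E_1ME_1]$ to the identity $i$ times. Hence $M_i\leq a_i\rho+b_iI$, where
\begin{equation}
a_0=0,\qquad b_0=1,\qquad a_{i+1}=a_i+b_i,\qquad b_{i+1}=\frac{a_i}{2d}+\frac{b_i}{2}.
\end{equation}
We claim that $a_i\leq4$ and $b_i\leq2^{-i}+4/d$ for $i\leq N$. The bound on $b_{i+1}$ follows directly from the bounds at step $i$, and $a_{i+1}=\sum_{j\leq i}b_j\leq2+4N/d\leq4$. In particular, $M_i\leq7I$ and $M_{N-1}\leq4\rho+(6/d)I$.

Now telescope:
\begin{equation}
Y_N-\rho=\sum_{i=1}^{N-1}Y_{i-1}E_i\rho+Y_{N-1}E_N .
\end{equation}
The terms are martingale differences, so their variances add. By Eq.~\eqref{eq:Ei},
\begin{align}
\E|\tr\{AY_{i-1}E_i\rho\}|^2&\leq\frac1{2d}\bra yAM_{i-1}A^\dagger\ket y\leq\frac7{2d}\|A^\dagger y\|^2,\\
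\E|\tr\{AY_{N-1}E_N\}|^2&\leq\frac1{2d}\tr\{AM_{N-1}A^\dagger\}\leq\frac1{2d}\Big(4\|Ay\|^2+\frac6d\|A\|_2^2\Big).
\end{align}
After averaging over $y$ with Eq.~\eqref{eq:input}, each of the $N$ terms is at most $7\|A\|_2^2/d^2$. We multiply by $d^2$ and add the input variance in Eq.~\eqref{eq:input} to obtain $\sigma^2=7N+4$.

\emph{Haar snapshots.} On the event in Fact~\ref{fact:op}, the first batch $\bar\rho$ satisfies
\begin{equation}
F\geq\bra u\bar\rho\ket u-\tfrac14\geq\bra y\bar\rho\ket y-\tfrac14\geq\tfrac12 .
\end{equation}
When $F\geq1/2$, we have $|\omega F-1|\leq4|\bra u\bar\rho'\ket u-F|$. In all cases $0<\omega\leq4$ and $|\omega F-1|\leq3$. Fact~\ref{fact:var} then gives $\E(\omega F-1)^2\leq48/d+18e^{-d}$. The variable $\xi=\omega(dF-1)/(d-1)$ differs from $\omega F$ by at most $4/(d-1)$, so
\begin{equation}\label{eq:xi}
\E(\xi-1)^2=O(1/d).
\end{equation}
In particular, $\alpha=\E\xi\geq1/2$ once $d$ exceeds an absolute constant.

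By covariance, $(F,\omega)$ is independent of $y$. Given $(y,F,\omega)$, we can write $\ket u=\sqrt F\ket y+\sqrt{1-F}\ket{y'}$ up to a phase, where $\ket{y'}$ is a uniform unit vector orthogonal to $\ket y$. Therefore
\begin{equation}
\bar X\equiv\E[X\,|\,y,F,\omega]=\frac\xi\alpha\,(d\rho-I),
\end{equation}
and $X$ is unbiased. Since $\xi$ is independent of $y$,
\begin{equation}
\Var(\tr\{A\bar X\})=\frac{\E\xi^2}{\alpha^2}\Var\big(d\bra yA\ket y\big)+\frac{\Var(\xi)}{\alpha^2}|\tr\{AV_U\}|^2=O(\|A\|_2^2).
\end{equation}
Here we used Eqs.~\eqref{eq:input} and \eqref{eq:xi}, and $|\tr\{AV_U\}|^2\leq d\|A\|_2^2$.

The remaining fluctuation comes from $y'$. Its uniform phase makes $\bra yA\ket{y'}$, $\bra{y'}A\ket y$ and $\bra{y'}A\ket{y'}$ uncorrelated. Thus
\begin{equation}
\Var_{y'}\big(\bra uA\ket u\big)\leq\frac{\|Ay\|^2+\|A^\dagger y\|^2}{4(d-1)}+\frac{\|A\|_2^2}{d(d-1)}.
\end{equation}
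The average over $y$ is at most $2\|A\|_2^2/[d(d-1)]$. Multiplying by $(\omega d/\alpha)^2\leq64d^2$ gives $O(\|A\|_2^2)$. The law of total variance completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:char}}\label{app:char}

\begin{proof}
Take unit vectors $\kappa$ and $\kappa'$. By complex conjugation we may assume $a\geq1$. Put $\beta=(K+(a+b)r)/r^2$ and $\gamma=(\det g')^{a+b}$, so that $|\gamma|=1$.

The matrix $g'^\dagger\det g'$ is the adjugate of $g'$, whose entries are polynomials of degree $r-1$. Hence $\gamma\,h_j(f)$ is a polynomial of degree $(a+b)r$ for every $0\leq j\leq a+b$. By Eq.~\eqref{eq:newton},
\begin{equation}
\bra{\kappa'}h_a\bar h_b\ket\kappa=\frac1a\sum_{\ell=1}^a\bra{\gamma h_b\kappa'}\tr\{f^\ell\}\ket{\gamma h_{a-\ell}\kappa}.
\end{equation}
The vectors on the right lie in $\mathcal P_{K+(a+b)r}$ and have norms at most $D_b$ and $D_{a-\ell}$. Equation~\eqref{eq:newton} at $f=I$ reads $aD_a=r\sum_\ell D_{a-\ell}$. Lemma~\ref{lem:incomp} therefore gives
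\begin{equation}
|\bra{\kappa'}h_a\bar h_b\ket\kappa|\leq4\beta D_aD_b .
\end{equation}
If $b=0$, this proves the lemma. If $\beta\geq1/6$, the lemma follows from $|\chi_{ab}|\leq D_{ab}$. In the remaining case,
\begin{equation}
\frac{D_{a-1}D_{b-1}}{D_aD_b}\leq\frac{ab}{r^2}\leq\frac{\beta^2}4\leq\frac\beta{24}\leq\frac1{144}.
\end{equation}
Bound the second term of $\chi_{ab}$ in Eq.~\eqref{eq:chiab} by its maximum modulus, and use $D_{ab}=D_aD_b-D_{a-1}D_{b-1}$. The ratio in the lemma is then at most $(4\beta+\beta/24)\cdot\frac{144}{143}\leq6\beta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}

\begin{proof}
The function $P(w)$ takes values in $[0,1]$ and is a polynomial of degree at most $K$ in $w$ and in $\bar w$. Its average over conjugations is therefore a finite sum $\sum_\pi P_\pi\chi_\pi$ of irreducible characters, with
\begin{equation}
P_\pi=\E\big[p(u)\,\overline{\chi_\pi(w(u))}\big],\qquad\sum_\pi|P_\pi|^2\leq1 .
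\end{equation}
The average of $\pi(G)$ is the projector onto the vectors invariant under the stabilizer of $\ket o$. With $\zeta=\bra oR\ket o$, Fact~\ref{Fact:dummy}\label{Fact:dummy}\unskip\ gives\footnote{That is, Fact~\ref{fact:zonal} of Appendix~\ref{app:background}.}
\begin{equation}\label{eq:expand}
\E\,P(HGRH^\dagger)=\sum_{0\leq a,b\leq K}P_{ab}\,\varphi_{ab}(\zeta).
\end{equation}
The term $a=b=0$ is $\E\,p$. We bound the other terms in two ranges. Let $s=1-|\zeta|^2\geq0.99$, and let $\eta$ be one coordinate of a uniform unit vector in $\mathbb C^{r-1}$. Its density is $\frac{r-2}{\pi}(1-|\eta|^2)^{r-3}$.

\emph{Low degree.} Write a point of $\mathbb C^r$ as $(x_1,x')$, where $x_1$ is the component along $\ket o$. For a unit vector $v\in\mathbb C^{r-1}$, the polynomial
\begin{equation}
\big(x_1+i\langle v|x'\rangle\big)^a\big(\bar x_1+i\overline{\langle v|x'\rangle}\big)^b
\end{equation}
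is harmonic, because $1+i^2\|v\|^2=0$. Its average over $v$ is invariant under the stabilizer and equals one at $\ket o$. By Fact~\ref{fact:zonal},
\begin{equation}
\varphi_{ab}(\zeta)=\E\big[(\zeta+i\sqrt s\,\eta)^a(\bar\zeta+i\sqrt s\,\bar\eta)^b\big].
\end{equation}
Put $\ell=a+b$. We have $\E|\eta|^{2\ell}=\ell!/[(r-1)r\cdots(r+\ell-2)]\leq[\ell/(r-1)]^\ell$. For $\ell\leq(r-1)/7$, Minkowski's inequality gives
\begin{equation}
|\varphi_{ab}(\zeta)|\leq\Big(\frac1{10}+\frac1{\sqrt7}\Big)^\ell\leq2^{-\ell}.
\end{equation}
Lemma~\ref{lem:cycle} gives $|P_{ab}|\leq\delta_\ell^{\,k}\leq\delta_{4k}^{\,k}(1+\ell/4k)^k\leq\delta_{4k}^{\,k}e^{\ell/4}$. The nonconstant terms of Eq.~\eqref{eq:expand} in this range thus sum to at most
\begin{equation}\label{eq:low}
\delta_{4k}^{\,k}\sum_{\ell\geq1}(\ell+1)\big(e^{1/4}/2\big)^\ell\leq8\,\delta_{4k}^{\,k}.
\end{equation}

\emph{High degree.} The invariant vector is unique, so $|\varphi_{ab}(\zeta)|^2$ is the average of its matrix element at $R^\dagger GR$. The number $x=\bra oR^\dagger GR\ket o$ is distributed as $1-s+s\eta$. Hence $|\varphi_{ab}(\zeta)|^2=\E\,\varphi_{ab}(x)$. A direct expansion shows that
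\begin{equation}
1-|x|^2=s\big[1-|\eta|^2+(1-s)|1-\eta|^2\big]\geq s\,(1-|\eta|^2).
\end{equation}
Let $\mathcal L$ be the density of $x$ relative to the measure $\nu$ of Appendix~\ref{app:background}. Comparing the two explicit densities gives $\mathcal L(x)\leq s^{-r}/(1-|\eta|^2)$. Consequently
\begin{equation}
\int\mathcal L^2d\nu=\E\,\mathcal L(x)\leq s^{-r}\,\frac{r-2}{r-3}\leq2s^{-r},
\end{equation}
and the Cauchy--Schwarz inequality yields $|\varphi_{ab}(\zeta)|^4\leq2s^{-r}/D_{ab}$.

If $a+b>(r-1)/7$, then $\max\{a,b\}\geq\ell_0\equiv\lceil(r-1)/14\rceil$. By Eq.~\eqref{eq:chiab},
\begin{equation}
D_{ab}\geq\binom{r+\ell_0-2}{\ell_0}\geq3^{\ell_0}\geq e^{(r-1)/14}.
\end{equation}
Since $s^{-r}\leq e^{r/99}$, we obtain $|\varphi_{ab}(\zeta)|\leq2e^{-r/80}$. There are at most $(K+1)^2$ terms and $\sum|P_{ab}|^2\leq1$, so this range contributes at most $2(K+1)e^{-r/80}$ to Eq.~\eqref{eq:expand}. Adding Eq.~\eqref{eq:low} proves the lemma.
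\end{proof}

\end{document}
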